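# Positivity and the point count of nullcones

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

Let $G$ be a split connected reductive group of rank $r$ over $\mathbf Z$, with $N$ positive roots. Let $V$ be a $G$-module, free of finite rank over $\mathbf Z$. Over an algebraically closed field, a vector of $V$ is called *null* if the closure of its orbit contains $0$. Using the Hesselink stratification, Clarke and Premet [CP, Theorem 6.2] found a polynomial $n_V\in\mathbf Z[t]$ whose value at any prime power $q$ is the number of null vectors in $V(\mathbf F_q)$. The null lines are then counted by
$$\nu_V(t)=(n_V(t)-1)/(t-1).$$
For the adjoint module, $\nu_V=1+t+\dots+t^{2N-1}$, by Springer [Sp]. Formulas for quiver representations are given in [GR]. Call $V$ *positive* if $\nu_V\in\mathbf N[t]$. In [CP] it is conjectured that every $V$ is positive.

In this paper we settle the conjecture for each $G$: it holds for all $G$-modules if and only if $r\le2$ (Theorems 1.3 and 3.1). An isolated counterexample is easy to give, see 3.2. We show that for $G$ almost simple of rank at least $3$, failure is the rule. Only finitely many irreducible modules are positive, and a positive self-dual module without trivial summands has dimension at most $C\dim G$, where $C$ is an absolute constant.

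We also prove a replacement for the conjecture which holds for all $G$ and $V$ (Theorem 2.2):
$$\nu_V=\sum_{j=0}^r(t-1)^jP_j,\qquad P_j\in\mathbf N[t].$$
Here the $j$-th term counts the null lines whose orbit under a split maximal torus has dimension $j$. In particular, $\nu_V$ has nonnegative coefficients as a polynomial in $t-1$. Positivity in this variable was studied for character varieties of free groups in [MR].

The negative results come from the following observation. If $V$ is positive, the coefficients of $\nu_V$ define a measure on the integers. For large irreducible $V$ and $r\ge3$, its first two moments are close to those of the uniform measure on $[0,\dim V]$. This forces $\deg\nu_V$ to be at least about $\frac23\dim V$. But the degree is governed by the number of weights in an open half-space, and an inequality of Grünbaum bounds that number by about $(1-\frac1e)\dim V$.

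Section 1 computes $\nu_V$ on the building and treats the case $r\le2$. Section 2 proves positivity in $t-1$. Section 3 treats the case $r\ge3$.

*Notation.* We set $[n]=1+t+\dots+t^{n-1}$ and $[0]=0$. The terms "irreducible", "self-dual" and "summand" refer to $V\otimes\mathbf C$, and modules are counted up to isomorphism over $\mathbf C$. Cohomology has rational coefficients.

**Contents**

1. The polynomials $\nu_V$.
2. The pieces $\mathbf P_A$.
3. Groups of rank at least three.

## 1. The polynomials $\nu_V$

**1.1.** Fix a split maximal torus $T$ of $G$, with character group $X$ and Weyl group $W$. Fix a set $\Phi^+$ of positive roots and let $U$ be the corresponding unipotent subgroup. Let $Y$ be the dual of $X_{\mathbf R}$. If $r=0$ then $\nu_V=0$, so we assume that $r\ge1$.

Let $\mu_1,\dots,\mu_D$ be the weights of $V$, repeated according to multiplicity, and let $d$ be the number of nonzero ones. A family in $X_{\mathbf R}$ is *pointed* if some $\xi\in Y$ is strictly positive on all its members. Let $u_j$ be the number of $j$-element subsets $J$ of $\{1,\dots,D\}$ such that $(\mu_i)_{i\in J}$ is pointed. Define integers $c_j$ by
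$$n_V=\sum_{j\ge0}c_j(t-1)^j.$$

We shall use two results of Kempf [Ke, §§3, 4] about a null vector $v\ne0$.

(a) *There is a parabolic subgroup, containing the stabilizer of $v$, each of whose maximal tori has a cocharacter $\lambda$ with $\lim_{z\to0}\lambda(z)v=0$.*

(b) *If $v\in V(\mathbf F_q)$, then some cocharacter with this limit property is defined over $\mathbf F_q$.*

**1.2.** Choose a finite $W$-stable set of hyperplanes in $Y$, with intersection $0$, which includes the kernels of the roots and of the nonzero weights. It divides the sphere $\Sigma$ of rays in $Y$ into relatively open cells. For a cell $\sigma$, let $n_\sigma$ be the number of $i$ with $\mu_i>0$ on $\sigma$. Let $m_\sigma$ (resp. $N_\sigma$) be the number of $\alpha\in\Phi^+$ with $\alpha>0$ (resp. $\alpha=0$) on $\sigma$. We have
$$\nu_V=\sum_{\sigma\subset\Sigma}(-1)^{\operatorname{codim}\sigma}\,t^{N-m_\sigma}[n_\sigma].\tag{a}$$
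In particular, trivial summands do not affect $\nu_V$. We prove (a) in 1.4, and in 1.5 we deduce the following result.

**Theorem 1.3.** *If $r\le2$, then every $G$-module is positive.*

**1.4.** Let $\Delta$ be the spherical building of $G$ over $\mathbf F_q$, in the sense of [CLT]. It is the union of the $G(\mathbf F_q)$-translates of $\Sigma$, and any two of its points lie in one such translate. The cells of $\Sigma$ and their translates make $\Delta$ a finite regular cell complex. We extend $n_\sigma,N_\sigma$ to all cells by $G(\mathbf F_q)$-invariance. A cell $\sigma$ determines a subspace $V_\sigma\subset V(\mathbf F_q)$ of dimension $n_\sigma$, the sum of the weight spaces on which $\sigma$ is positive.

For $v\in V(\mathbf F_q)-\{0\}$, let $C_v$ be the union of the cells $\sigma$ with $v\in V_\sigma$. By 1.1(b), $C_v$ is nonempty exactly when $v$ is null. Its intersection with an apartment is empty or a finite intersection of open hemispheres. Hence $C_v$ is open and convex and contains no opposite points. If nonempty, it contracts along geodesics to any of its points. (This convexity goes back to [MFK, Ch. 2]. The building is applied to the cohomology of nullcones in [VdB].)

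The set $C_v$ retracts onto the complex of chains of cells contained in it. Counting chains according to their smallest member gives
$$\chi(C_v)=\sum_{\sigma\subset C_v}\bigl(1-\chi(\operatorname{Lk}\sigma)\bigr).$$
The link $\operatorname{Lk}\sigma$ is the join of a sphere with the Tits building of a Levi subgroup having $N_\sigma$ positive roots. By the Solomon–Tits theorem it has the homotopy type of a wedge of $q^{N_\sigma}$ spheres of dimension $\operatorname{codim}\sigma-1$. Thus
$$\sum_{\sigma\subset\Delta;\ v\in V_\sigma}(-1)^{\operatorname{codim}\sigma}q^{N_\sigma}$$
is $1$ if $v$ is null and is $0$ otherwise. Summing over lines, we obtain
$$\nu_V(q)=\sum_{\sigma\subset\Delta}(-1)^{\operatorname{codim}\sigma}q^{N_\sigma}\frac{q^{n_\sigma}-1}{q-1}.\tag{a}$$
By the Bruhat decomposition, each $U(\mathbf F_q)$-orbit of cells contains a unique $\sigma\subset\Sigma$ and has $q^{N-N_\sigma-m_\sigma}$ elements. This proves 1.2(a).

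**1.5.** We now prove Theorem 1.3. If $r=1$, all signs in 1.2(a) are $+$. Let $r=2$. We view $\sigma\mapsto n_\sigma$ as a $W$-invariant function $n$ on the circle $\Sigma$. The sets $\{n>k\}$ are open.

Suppose that $G$ is a torus. The coefficient of $t^k$ in 1.2(a) is the number of edges in $\{n>k\}$ minus the number of vertices in it. This is $0$ if the set is all of $\Sigma$, and is the number of its components otherwise.

Suppose that $G$ is not a torus. The closed dominant chamber meets $\Sigma$ in a closed arc $I$. A cell in the interior of $I$ has $N_\sigma=0$, and the number of its $G(\mathbf F_q)$-conjugates is the value of $(1+t)[N]$ at $q$. An endpoint of $I$ has $N_\sigma=1$, and the number of its conjugates is the value of $[N]$ at $q$.

Let $\gamma_k$ be the number of components of $I_k=I\cap\{n>k\}$, and let $\epsilon_k$ be the number of endpoints of $I$ lying in $I_k$. From 1.4(a) we get
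$$\nu_V=[N]\sum_{k\ge0}t^k\bigl((1+t)\gamma_k-t\epsilon_k\bigr)
=[N]\Bigl(\gamma_0+\sum_{k\ge0}(\gamma_{k+1}+\gamma_k-\epsilon_k)t^{k+1}\Bigr).$$
We have $\gamma_k\ge\epsilon_k$ unless $I_k=I$, in which case $\gamma_k-\epsilon_k=-1$. So it suffices to show that $I_k=I$ implies $I_{k+1}\ne\emptyset$.

If $I_k=I$, then $n\ge k+1$ on all of $\Sigma$, so $V$ has a nonzero weight $\mu$. Let $x$ be a vertex at which $\mu$ vanishes. On the adjacent edge where $\mu>0$ we have $n\ge n(x)+1\ge k+2$. A $W$-conjugate of this edge lies in $I_{k+1}$. The theorem follows.

**1.6.** We return to arbitrary $r$ and show:

(a) *For fixed $G$ and $j\ge1$ we have $c_j=u_j+O(d^{j-1})$, uniformly in $V$.*

In 1.2(a) substitute
$$[n_\sigma]=\sum_J(t-1)^{|J|-1},\qquad t^{-m_\sigma}=\sum_R(t^{-1}-1)^{|R|}.$$
Here $J$ runs over the nonempty sets of indices whose weights are positive on $\sigma$, and $R$ runs over the subsets of $\Phi^+$ whose members are positive on $\sigma$. For given $J,R$, the cells which occur form an open ball or the empty set, so the sum of their signs is $1$ or $0$. Hence
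$$\nu_V=t^N\sum_{J,R}(t-1)^{|J|-1}(t^{-1}-1)^{|R|},$$
where the sum is over those $J\ne\emptyset$ and $R\subset\Phi^+$ for which $(\mu_i)_{i\in J}$ together with $R$ is pointed.

Consider the Taylor coefficient of $(t-1)^{j-1}$. The terms with $|J|\ge j$ contribute $u_j$. There are $O(d^{j-1})$ other terms, and each makes a bounded contribution. This proves (a).

## 2. The pieces $\mathbf P_A$

**2.1.** Let $\mathcal A$ be the finite set of affine subspaces of $X_{\mathbf R}$ spanned by nonempty sets of weights of $V$. For $A\in\mathcal A$, let $V_A$ be the sum of the weight spaces with weights in $A$. Let $\mathbf P_A$ be the set of lines $[v]$ such that the weights occurring in $v$ have affine span $A$. Then $\mathbf P_A$ is open in $\mathbf P(V_A)$, and
$$\mathbf P(V_A)=\bigsqcup_{A'\subset A}\mathbf P_{A'}.\tag{a}$$

Let $S_A$ be the subtorus of $T$ whose cocharacters are those which are constant on $A$. It acts trivially on $\mathbf P(V_A)$. The torus $T/S_A$ has dimension $\dim A$ and acts on $\mathbf P_A$ with finite stabilizers.

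We split $\mathbf P_A$ into three subsets:

- $\mathbf P_A^1$ consists of the lines which are null for $T$;
- $\mathbf P_A^2$ consists of the lines which are null for $G$ but not for $T$;
- $\mathbf P_A^3$ consists of the lines which are not null for $G$.

**Theorem 2.2.** *For any $A\in\mathcal A$ and $i\in\{1,2,3\}$ there is a polynomial $f_A^i\in\mathbf N[t]$ such that*
$$|\mathbf P_A^i(\mathbf F_q)|=(q-1)^{\dim A}f_A^i(q)$$
*for all prime powers $q$.*

The proof occupies 2.3–2.5. We first record two consequences. Setting $P_j=\sum_{\dim A=j}(f_A^1+f_A^2)$, we obtain:

(a) *$\nu_V=\sum_{j=0}^r(t-1)^jP_j$, with $P_j\in\mathbf N[t]$.*

The vectors which are null for $T$ are counted by $\sum_j u_j(t-1)^j$, and all vectors are counted by $\sum_j\binom Dj(t-1)^j$. Since $\mathbf N[t]\subset\mathbf N[t-1]$, the cases $i=2,3$ of the theorem give:

(b) *$u_j\le c_j\le\binom Dj$ for all $j$.*

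**2.3.** We first pass to $\mathbf C$. If $0\notin A$, some $\xi\in Y$ equals $1$ on $A$, so every vector of $V_A$ is null for $T$. If $0\in A$, then $V_A$ is the fixed space of $S_A$. It is then a module for the Levi subgroup $L_A=Z_G(S_A)$, and in every characteristic we have:

(a) *A vector $v\in V_A$ is null for $G$ if and only if it is null for $L_A$.*

Indeed, let $v\ne0$ be null for $G$. Since $S_A$ fixes $v$, it lies in the parabolic subgroup of 1.1(a), hence in a maximal torus of that subgroup. This torus is contained in $L_A$, so $v$ is null for $L_A$. The converse is clear.

Thus the null lines in $\mathbf P(V_A)$, for $G$ or for $T$, form the projectivized nullcone of a module for a split reductive group. By Section 1 they are counted by a polynomial, valid for all $q$. These nullcones are the fibres of schemes over $\mathbf Z$, by [Se, Proposition 6].

Katz's theorem [Ka] states that if a separated scheme of finite type over $\mathbf Z$ has $f(q)$ points over each $\mathbf F_q$, with $f$ a polynomial, then the compactly supported Hodge–Deligne polynomial $E$ of its complex fibre is $f(xy)$. We write $t=xy$. Both $E$ and the point count are additive. By Möbius inversion in 2.1(a), each $\mathbf P_A^i$ is therefore counted, for all $q$, by the polynomial $E(\mathbf P_A^i(\mathbf C))$.

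In 2.4 and 2.5 we work over $\mathbf C$.

**2.4.** Fix $A$. Call a $T$-stable open subset $\Omega\subset\mathbf P(V_A)$ *full* if the restriction $H_T^*(\mathbf P(V_A))\to H_T^*(\Omega)$ is surjective. We show:

(a) *The open sets $\mathbf P_A$, $\ \mathbf P_A^2\cup\mathbf P_A^3$ and $\mathbf P_A^3$ are full.*

These sets have the form $\Omega\cap\mathbf P_A$, where $\Omega$ is $\mathbf P(V_A)$, or is empty, or (if $0\in A$) is the semistable locus in $\mathbf P(V_A)$ for $L=T$ or $L=L_A$. Here we use 2.3(a).

For a semistable locus, Kirwan's theorem [Ki] states that $H_L^*(\mathbf P(V_A))\to H_L^*(\Omega)$ is surjective. For any $L$-variety $Z$ we have $H_T^*(Z)=H_T^*(\mathrm{pt})\otimes_{H_L^*(\mathrm{pt})}H_L^*(Z)$. So $\Omega$ is full in each case.

We pass from $\Omega$ to $\Omega\cap\mathbf P_A$ by removing the sets $Z=\Omega\cap\mathbf P_{A'}$, for $A'\subsetneq A$, in order of increasing $\dim A'$. (Filtrations of this kind were used by Duflot [D].) Each $Z$ is smooth, and it is closed in the set $\Omega'$ remaining at that stage.

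The torus $S_{A'}$ fixes $Z$ pointwise. Its weights on the normal bundle of $Z$ are restrictions of differences $\mu-\mu'$ of weights, with $\mu\in A-A'$ and $\mu'\in A'$. None of these restrictions is zero. By the Atiyah–Bott lemma [AB, 13.4], the equivariant Euler class of the normal bundle is then not a zero divisor in $H_T^*(Z)$.

Hence the Gysin map $H_T^*(Z)\to H_T^*(\Omega')$ is injective, and the Gysin sequence shows that $H_T^*(\Omega')\to H_T^*(\Omega'-Z)$ is surjective. This proves (a).

**2.5.** Let $\Omega$ be one of the three sets in 2.4(a). Put $j=\dim A$ and $m=\dim\mathbf P(V_A)$, and write $T=S_A\times T'$. Since $S_A$ acts trivially, the map $H_{T'}^*(\mathbf P(V_A))\to H_{T'}^*(\Omega)$ is also surjective. So $H_{T'}^*(\Omega)$ vanishes in odd degrees and has Hodge type $(k,k)$ in degree $2k$.

The maximal compact subgroup of $T'$ acts on $\Omega$ with finite stabilizers. Hence $H_{T'}^*(\Omega)$ is the cohomology of its orbit space and vanishes in large degrees. Thus
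$$h_\Omega(z)=\sum_k\dim H_{T'}^{2k}(\Omega)\,z^k$$
is a polynomial with nonnegative coefficients.

Up to homotopy, $\Omega$ is a principal $T'$-bundle over its Borel construction. The $j$ associated Gysin sequences are sequences of mixed Hodge structures. They show that the Hodge–Deligne polynomial of the ordinary cohomology of $\Omega$ is $(1-t)^jh_\Omega(t)$. By Poincaré duality,
$$E(\Omega)=(t-1)^j\,t^{m-j}h_\Omega(t^{-1}).\tag{a}$$
The factor $t^{m-j}h_\Omega(t^{-1})$ is a polynomial, because $E(\Omega)$ is one.

Suppose that $\Omega'\subset\Omega$ are two of the three sets. Since $\Omega'$ is full, $H_{T'}^*(\Omega)\to H_{T'}^*(\Omega')$ is surjective. So $h_\Omega-h_{\Omega'}$ has nonnegative coefficients, and (a) gives
$$E(\Omega-\Omega')\in(t-1)^j\mathbf N[t].$$
This proves Theorem 2.2 for $i=1,2$. The case $i=3$ is (a) itself.

## 3. Groups of rank at least three

**Theorem 3.1.** *Assume that $r\ge3$.*

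(a) *Infinitely many $G$-modules, with unbounded $d$, are not positive.*

(b) *If $G$ is almost simple, only finitely many irreducible $G$-modules are positive.*

(c) *There is a constant $C$, independent of $G$, with the following property. If $G$ is almost simple and $V$ is positive, self-dual and without trivial summands, then $\dim V\le C\dim G$.*

Parts (a) and (b) are proved in 3.3–3.6, and part (c) in 3.7–3.9.

If $G$ is almost simple and $-1\in W$, every module is self-dual. In that case (c) shows that only finitely many modules without trivial summands are positive. We do not prove this last statement for arbitrary modules in the remaining types $A_r$, $D_r$ ($r$ odd) and $E_6$.

**3.2.** We begin with an example. Let $G=SL_{10}$ and $V=\Lambda^2\mathbf Z^{10}$. A vector is null exactly when its Pfaffian is zero, and the number of other vectors is $|GL_{10}(\mathbf F_q)|/|Sp_{10}(\mathbf F_q)|$. Hence
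$$\nu_V=[45]-t^{20}(t^3-1)(t^5-1)(t^7-1)(t^9-1).$$
Since $3+9=5+7$, the coefficient of $t^{32}$ is $-1$.

**3.3.** Let $M=\max_\sigma n_\sigma$. Assume that $V$ is positive and that $M\ge2$. Write $\nu_V=\sum_ka_kt^k$. By 1.2(a), $\deg\nu_V\le M+N-1$. Since $c_2=\sum_kka_k$ and $2c_3=\sum_kk(k-1)a_k$, we obtain
$$2c_3\le(M+N-2)\,c_2.\tag{a}$$

By a *random weight* we mean $\mu_i$, with $i$ uniform in $\{1,\dots,D\}$. Let $\pi$ be the probability that three independent random weights form a pointed family. At most $3D^2$ triples of indices have a repetition. Using (a) and 2.2(b), we find
$$\pi D^3\le6u_3+3D^2\le3(M+N-2)\binom D2+3D^2\le\tfrac32(M+N)D^2.$$
Thus
$$\tfrac23\,\pi\le(M+N)/D.\tag{b}$$

**3.4.** From now on $r\ge3$. We show:

(a) *Let $V_i$ be $G$-modules with $\dim V_i\to\infty$, and let $\eta_i$ be a random weight of $V_i$. Suppose that for some $s_i>0$ the law of $\eta_i/s_i$ converges weakly to a probability measure on $X_{\mathbf R}$ with log-concave density and barycentre $0$. Then $V_i$ is not positive for large $i$.*

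Let $\eta$ have the limit law, and let $\pi_i,M_i,D_i$ be the numbers attached to $V_i$. Three independent copies of $\eta$ are almost surely linearly independent, because $r\ge3$. Linear independence is an open condition, and it implies that the family is pointed. Hence $\pi_i\to1$. In particular $M_i\ge2$ for large $i$.

We use Grünbaum's inequality [Gru] in its log-concave form [LV, §5]: for a log-concave probability density, every half-space containing the barycentre has mass at least $1/e$.

Choose unit vectors $\xi_i\in Y$ with $\Pr(\langle\eta_i,\xi_i\rangle>0)=M_i/D_i$. Along any subsequence on which $\xi_i$ tends to a limit $\xi$, we have
$$\limsup M_i/D_i\le\Pr(\langle\eta,\xi\rangle\ge0)\le1-1/e<2/3.$$
By compactness the bound $1-1/e$ holds for the whole sequence. Since $N/D_i\to0$, the inequality 3.3(b) fails for large $i$. This proves (a).

**3.5.** To prove 3.1(a), let $V'$ be the direct sum of a faithful module and its dual. A random weight of $V'$ has mean $0$ and nondegenerate covariance. A random weight of $V'^{\otimes i}$ is a sum of $i$ independent copies of it. By the central limit theorem, 3.4(a) applies to $V_i=V'^{\otimes i}$, with $s_i=\sqrt i$ and a Gaussian limit. As the limit has no atom at $0$, the number of nonzero weights tends to infinity.

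**3.6.** To prove 3.1(b), suppose that the $V_i$ are positive and irreducible, with distinct highest weights $\lambda_i$. Then $\dim V_i\to\infty$. Let $\rho$ be half the sum of the positive roots and let $s_i=\|\lambda_i+\rho\|$, for a $W$-invariant norm. We may assume that $(\lambda_i+\rho)/s_i$ tends to a unit vector $\lambda$.

Let $K$ be a compact form of $G(\mathbf C)$ with Cartan subalgebra identified with $Y$, and let $dk$ be its Haar probability measure. Kirillov's character formula [Kr, Ch. 5] gives, for $\xi\in Y$ near $0$,
$$\mathbf E\,e^{\sqrt{-1}\langle\eta_i,\xi\rangle}
=\prod_{\alpha\in\Phi^+}\frac{\langle\alpha,\xi\rangle/2}{\sin(\langle\alpha,\xi\rangle/2)}
\int_Ke^{\sqrt{-1}\langle\lambda_i+\rho,\operatorname{Ad}(k)\xi\rangle}\,dk.$$
Replace $\xi$ by $\xi/s_i$ and let $i\to\infty$. By Lévy's continuity theorem, the law of $\eta_i/s_i$ converges to the projection to $X_{\mathbf R}$ of the invariant probability measure on the coadjoint orbit $K\lambda$. This is the Duistermaat–Heckman measure of the orbit.

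This measure is $W$-invariant, so its barycentre is $0$. Its support is the convex hull of $W\lambda$, which has nonempty interior since $W$ acts irreducibly. The orbit is a compact connected Kähler manifold with a holomorphic Hamiltonian torus action. For such actions the Duistermaat–Heckman measure has a log-concave density on the moment polytope, by Graham [Gra]; see also Okounkov [O].

So 3.4(a) applies, and we have a contradiction.

**3.7.** For the rest of the paper $G,V$ are as in 3.1(c), with $V\ne0$. By self-duality $M=d/2$. The weights span $X_{\mathbf R}$, so $M\ge r$. We need two estimates.

(a) *A subspace $F\subset X_{\mathbf R}$ of dimension $k$ contains at most $kd/r$ of the nonzero weights.*

Indeed, let $\mu\ne0$. Since $W$ acts irreducibly, the average over $w\in W$ of the squared length of the orthogonal projection of $w\mu$ to $F$ is $(k/r)\|\mu\|^2$. So $w\mu\in F$ for a proportion at most $k/r$ of the $w$.

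(b) *We have $D-d\le d/r$.*

Indeed, over $\mathbf C$ the simple root vectors map the zero weight space injectively into the sum of the weight spaces of the simple roots, since $V$ has no trivial summand. Let $h$ be the Coxeter number. A $W$-orbit of roots has $h$ times as many elements as it has simple roots [B, VI, §1.11]. Hence $d\ge h(D-d)$. Since $h>r$, (b) follows.

By (a) and (b), three independent random weights are linearly independent with probability at least $1-3/r-1/r-2/r$. Now 3.3(b) gives
$$\tfrac23(1-6/r)\le\tfrac12+N/D.$$
For $r\ge48$ this implies $D\le12N\le6\dim G$.

Only finitely many groups $G$ remain. By (b), it is enough to bound $d$ for each of them. So we fix $G$, and the implied constants below depend only on $G$.

**3.8.** Choose $x,y,z$ independently and uniformly among the $d$ nonzero weights. Define
$$a=\Pr(\mathbf Rx=\mathbf Ry),\qquad b=\Pr(\mathbf Rx=\mathbf Ry=\mathbf Rz),$$
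and let $g$ be the probability that $x,y,z$ are linearly independent. From 3.7(a) and the Cauchy–Schwarz inequality we have
$$a\le1/r,\qquad b\ge a^2,\qquad g\ge(1-a)(1-2/r).\tag{a}$$

Let $\pi_2$ (resp. $\pi_3$) be the probability that $(x,y)$ (resp. $(x,y,z)$) is pointed. Given the three lines, the directions of $x,y,z$ along them are independent and uniform, because $V$ is self-dual. Hence $\pi_2=1-a/2$. For triples there are four cases.

| The three lines | Probability | Conditional probability of being pointed |
|---|---|---|
| independent | $g$ | $1$ |
| distinct and coplanar | $1-g-3a+2b$ | $3/4$ |
| exactly two equal | $3(a-b)$ | $1/2$ |
| all equal | $b$ | $1/4$ |

Thus $4\pi_3=3+g+b-3a$.

By 1.6(a), $c_j=\pi_jd^j/j!+O(d^{j-1})$ for $j=2,3$. Substituting in 3.3(a), with $M=d/2$, we get $4\pi_3\le3\pi_2+O(1/d)$. This means that
$$g+b-\tfrac32a\le O(1/d).\tag{b}$$
If $r\ge4$, then by (a) the left side of (b) is at least $\frac12-2a+a^2\ge\frac1{16}$. So $d$ is bounded.

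**3.9.** Finally, let $r=3$. Let $\ell$ be the largest number of nonzero weights on a line through $0$. We show:

(a) *$\ell\le2N$.*

Suppose that $\ell>2N$. For any cell $\sigma$, the number of nonzero weights vanishing on $\sigma$ is $d-2n_\sigma$. If $\dim\sigma\ge1$, these weights lie on one line, so $n_\sigma\ge(d-\ell)/2$.

Take a line carrying $\ell$ nonzero weights, and a different $W$-conjugate of it. Both are annihilated by some vertex $\tau$ of $\Sigma$, and $n_\tau\le d/2-\ell$. Put $k=n_\tau+N$. Then $k<n_\sigma$ whenever $\dim\sigma\ge1$.

By 1.2(a), the coefficient of $t^k$ in $\nu_V$ is the sum of the coefficients in degrees at most $k$ of
$$\sum_\sigma(-1)^{\operatorname{codim}\sigma}t^{N-m_\sigma}-\sum_\sigma(-1)^{\operatorname{codim}\sigma}t^{N-m_\sigma+n_\sigma}.$$
The first sum has degree at most $N\le k$, and it contributes $\chi(\Sigma)=2$. In the second sum only vertices occur in degrees at most $k$, and they have sign $+$. All vertices of the orbit $W\tau$ occur. There are at least four of them, since the corresponding unit vectors span $Y$ and have sum $0$.

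So the coefficient of $t^k$ is at most $-2$. This contradicts the positivity of $V$ and proves (a).

From (a) we get $a\le2N/d$. By 3.8(a), the left side of 3.8(b) is then at least $\frac13-O(1/d)$, so $d$ is bounded. Theorem 3.1 is proved.
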